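\documentclass{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{LEM}[THM]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\mathscr G}
\newcommand{\V}{\mathscr V}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\db}{\bar\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sv}{sv}
\numberwithin{equation}{section}

\title[Neighborhoods of K\"ahler hypersurfaces]{Neighborhoods of compact K\"ahler hypersurfaces: analytic moduli in the torsion case}
\author{Claude}
\date{Autonomous unpublished manuscript}

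\begin{document}
\begin{abstract}
Loray, Touzet and Voronin classified the neighborhoods of an elliptic curve that are formally equivalent to Serre's example. We extend this classification to compact K\"ahler hypersurfaces of any dimension, for Serre's example and its analogues of every Ueda type and torsion order. When the hypersurface has vanishing first Chern class, this covers all neighborhoods of finite type with torsion normal bundle, and the invariants are free parameters indexed by a discrete subset of $\C$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and results}

Let $Y$ be a compact connected K\"ahler manifold of dimension $n\ge1$. A \emph{neighborhood} $(U,Y)$ is a germ along $Y$ of a complex manifold of dimension $n+1$. A \emph{formal isomorphism} between two neighborhoods is an isomorphism between their formal completions. We want to describe the analytic classes contained in a given formal class when the normal bundle $N_Y$ is torsion.

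\subsection{Some historical background}
A neighborhood satisfies the \emph{formal principle} if every neighborhood formally equivalent to it is analytically equivalent to it. This holds for negative normal bundles by Grauert \cite{Grauert}. For flat non torsion normal bundles, small divisors appear: see Arnold \cite{Arnold} for elliptic curves, and Gong and Stolovitch \cite{GS} for complex tori.

For an elliptic curve with torsion normal bundle, the formal classification is due to Loray, Thom and Touzet \cite{LTT}. Our starting point is the paper \cite{LTV} of Loray, Touzet and Voronin. Its main theorem identifies the analytic classes in the formal class of Serre's example with quadruples of germs of diffeomorphisms of $(\C^2,0)$, modulo an infinite dimensional group. The classification in the other formal classes of \cite{LTT} is also stated there, with an outline of the required sectorial normalization. A version for singular curves of type $I_0^*$ is presented in \cite{ELO}. In higher genus, Thom \cite{Thom} gave the formal classification for trivial normal bundle. All these classifications concern curves in surfaces. The method of \cite{LTV} presents the neighborhood as the orbit space of a single map, which is not possible for a general $Y$.

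\subsection{Formal classification}
If $N_Y$ has order $m$, a cyclic \'etale cover $(U^\sharp,Y^\sharp)$ of degree $m$ has trivial normal bundle. So assume for now that $N_Y$ is trivial. The \emph{Ueda type} \cite{Ueda,Neeman} is the supremum of the integers $k$ for which $Y$ has local equations satisfying $y_i=y_j+O(y_j^{k+1})$. We only consider finite type. The cocycle $(y_i^{-k}-y_j^{-k})|_Y$ then defines a non zero class in $H^1(Y,\OO_Y)$, the \emph{Ueda class}. It is represented by an antiholomorphic $1$-form $\alpha\neq0$. We denote by $a$ a local primitive of $\alpha$.

Conversely, fix such a form $\alpha$ and a compact complex torus $T\subset\Aut^0(Y)$, possibly trivial, with Lie algebra $\mathfrak t$. For $k\ge1$, $\nu\in\C$ and $q_0,\dots,q_{k-1}\in\mathfrak t$, set
$$t(y)=y^{-k}+\nu\log y,\qquad Q(y)=q_0\log y+\sum_{0<j<k}q_jy^{-j},\qquad v=\frac{\partial_y-Q'(y)}{t'(y)}.$$
The vector field $v$ is holomorphic on $Y\times(\C,0)$ and vanishes along $y=0$. The \emph{model} $U_{k,\nu,Q}$ is the smooth manifold $Y\times(\C,0)$ with the holomorphic charts
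$$(x,y)\mapsto\exp(-a(x)v)(x,y).$$
Its transition maps belong to the flow of $v$. It has type $k$ and Ueda class $\pm[\alpha]$. The models with $Q=0$ exist for every $(Y,\alpha)$. When $\Aut^0(Y)$ is compact, for instance when $Y$ is not uniruled \cite{Fujiki}, the models have an intrinsic description.

\begin{THM}\label{THM:formal}
Assume that $T=\Aut^0(Y)$ is compact, and let $(U,Y)$ have trivial normal bundle and type $k$. Then $U$ is formally equivalent to a model if and only if it carries a formal vector field $\hat v$, vanishing along $Y$, with $\hat v(y_i)=y_i^{k+1}+O(y_i^{k+2})$. This always holds if $\alpha$ is non zero on the orbits of $T$. In particular it always holds if $c_1(Y)=0$ in $H^2(Y,\R)$.
\end{THM}

\subsection{The fundamental isomorphism}
Let $P$ be $Y\times\C_\xi$ with the holomorphic charts $(x,t)$, where $t=\xi-a(x)$. It is a principal $\C$-bundle over $Y$, and its tangent bundle is the pull-back of $E=T_Y\oplus\OO_Y$. The model $U_{1,0,0}$ is the neighborhood of the section $\xi=\infty$ in the associated $\mathbb P^1$-bundle. When $Y$ is an elliptic curve, this is Serre's example.

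For $q\in\mathfrak t$, the function $\ell(q)=\alpha(\bar q)$ is constant. The multivalued map
\begin{equation}\label{eq:Pi}
\Pi:U_{k,\nu,Q}\setminus Y\to P,\qquad (x,y)\mapsto\big(\exp(Q(y))x,\ t(y)+\ell(Q(y))\big)
\end{equation}
reads $(x,y)\mapsto(\exp(Q(y))x,t(y))$ in holomorphic charts. So it is a local biholomorphism sending $v$ to $\partial_\xi$. Since $\xi\sim y^{-k}$, we label directions around $Y$ by $\arg\xi=-k\arg y\in\R$.

For $\lambda\in\C$, let $L_\lambda\in\mathrm{Pic}^0(Y)$ be defined by the operator $\db-\lambda\alpha$. Set
$$\Gamma=\{\lambda\ ;\ L_\lambda\simeq\OO_Y\}\quad\subset\quad\Sigma=\{\lambda\ ;\ H^0(Y,E\otimes L_\lambda)\neq0\}.$$
The set $\Gamma$ is a discrete subgroup of $\C$. The \emph{spectrum} $\Sigma$ is either discrete or equal to $\C$; the latter happens for some ruled surfaces $Y$. Denote by $\mathfrak g_\sigma$ the space of holomorphic vector fields $V$ on $P$ such that $e^{\sigma\xi}V$ is polynomial in $\xi$, with norm $\|V\|=\sup_{|\xi|\le1}|V|$. It is non zero exactly when $\sigma\in\Sigma$. We shall see that it is finite dimensional if $\Sigma\ne\C$.

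\subsection{Analytic classification: main result}
For $\theta\in\R$, let $I_\theta$ be the interval of directions $|\arg\xi+\theta|<\pi/2$. Sectorial maps are defined in Section \ref{S:sym}.

\begin{LEM}[Sectorial normalization]\label{LEM:sect}
There is a set $\Theta\subset\R$ of full measure, depending only on $(Y,\alpha)$, with the following property. For $\theta\in\Theta$, every formal isomorphism $\hat\Psi$ from a model $U_{k,\nu,Q}$ to a neighborhood $U$ is the asymptotic expansion of a sectorial isomorphism of opening $I_\theta$. The latter is unique if $\Sigma\neq\C$.
\end{LEM}

Given a neighborhood $U$, let $\M(U)$ be the set of pairs $(U',\hat\Psi')$, where $\hat\Psi':U\to U'$ is a formal isomorphism. Two pairs are identified when $\hat\Psi''\circ\hat\Psi'^{-1}$ converges. The analytic classes in the formal class of $U$ are the orbits in $\M(U)$ of the group of formal automorphisms of $U$.

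Let $\G_U$ be the sheaf, on the circle $\mathbb S^1=\R/\frac{2\pi k}{m}\Z$ of directions, of sectorial automorphisms of $U$ asymptotic to the identity. Let $\V(I)$ be the space of flat holomorphic vector fields on sectorial domains of $P$ of opening $I$.

\begin{THM}\label{THM:main}
Let $Y$ be any compact K\"ahler manifold and $(U,Y)$ a neighborhood whose normal bundle has finite order $m$. Assume that $U^\sharp$ is formally equivalent to a model $U_{k,\nu,Q}$, and let $P,\Sigma,\Theta$ refer to this model.
\begin{enumerate}
\item There is a natural bijection $\M(U)\simeq H^1(\mathbb S^1,\G_U)$.
\item Assume $\Sigma\ne\C$. Choose $\theta_0<\dots<\theta_l=\theta_0+2\pi k/m$ in $\Theta$, with $l\ge3$ and $\theta_{j+1}-\theta_j<\pi$. Then
$$\M(U)\simeq\bigoplus_{j=0}^{l-1}\V(I_{\theta_j}\cap I_{\theta_{j+1}})\subset\prod_{\sigma\in\tilde\Sigma}\mathfrak g_\sigma,$$
where $\tilde\Sigma$ lists each $\sigma\in\Sigma\setminus\{0\}$ once for every value of $\arg\sigma$ in $[\theta_0,\theta_l[$. This subspace contains all finitely supported families.
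\item If the mutual distances of the points of $\Sigma$ are bounded below, then
\begin{equation}\label{eq:moduli}
\M(U)\simeq\Big\{(V_\sigma)\in\prod_{\sigma\in\tilde\Sigma}\mathfrak g_\sigma\ ;\ \exists C,\ \forall\sigma,\ \|V_\sigma\|\le C^{|\sigma|}\Big\}.
\end{equation}
\end{enumerate}
\end{THM}

The main theorem of \cite{LTV} deals with the case where $Y$ is an elliptic curve, $m=1$ and $(k,\nu,Q)=(1,0,0)$. Even then \eqref{eq:moduli} gives more, since no infinite dimensional quotient remains. For the higher dimensional analogues of elliptic curves, the assumption on the formal class disappears.

\begin{COR}\label{COR:CY}
If $c_1(Y)=0$, then \eqref{eq:moduli} holds for every neighborhood of $Y$ with torsion normal bundle and finite type.

If $Y$ is a complex torus and $m=1$, then $\Sigma=\Gamma$ and $\mathfrak g_\gamma\simeq\C^{n+1}$. Consider the isomorphisms that induce translations on $Y$ and respect given trivializations of the normal bundles. For these, the set of analytic classes in any formal class of type $k$ is
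$$\big\{(c_\gamma)_{\gamma\in\Gamma\setminus\{0\}}\ ;\ c_\gamma\in\C^{n+1},\ \exists C,\ \forall\gamma,\ |c_\gamma|\le C^{|\gamma|}\big\}^{k}\Big/\mathrm{Hom}(\Gamma,\C^*),$$
where a character $\chi$ multiplies each $c_\gamma$ by $\chi(\gamma)$.
\end{COR}

The invariants of a torus are thus series in $0$, $1$ or $2$ variables, according to the rank of $\Gamma$. Only rank $2$ occurs for elliptic curves, while rank $0$ is the very general case when $n\ge2$. More generally:

\begin{COR}\label{COR:FP}
Over any compact K\"ahler manifold, a model $U_{k,\nu,Q}$ satisfies the formal principle if and only if $\Sigma=\{0\}$. In that case every formal isomorphism from it to another neighborhood converges.
\end{COR}

No arithmetic condition is needed here, although $L_\lambda$ may approach the trivial bundle arbitrarily fast as $\lambda\to\infty$.

\subsection{Concluding remarks}
The overall plan, sectorial normalization followed by surgery, is that of \cite{LTV}, and the surgery goes back to Malgrange \cite{Malgrange}. The new ingredient is the proof of Lemma \ref{LEM:sect}. The conjugacy equation is overdetermined, and its singular directions in the Borel plane may be dense. We remove the obstructions by a quasi-analyticity argument of Watson type. We then control the growth along almost every ray by the doubling method used for Siegel's problem \cite{Brjuno,Russmann}.

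Borel summation along almost every ray avoiding a lattice appears, for an explicit series, in \cite{BT}. Exponentially bounded families indexed by a lattice occur in the analytic stability data of Kontsevich and Soibelman \cite{KS}.

We do not treat formal classes that contain no model. There are none when $c_1(Y)=0$, but they exist for other $Y$, for instance for curves of genus at least two \cite{Thom}.

\section{Preliminary remarks}

\subsection{Proof of Theorem \ref{THM:formal}}
A model carries the vector field $-kv$, so we prove the other assertions. Consider the sheaf of Lie algebras
$$\mathfrak n=yT_Y[[y]]\oplus y^{k+1}\OO_Y[[y]]\partial_y.$$
We call the two summands \emph{tangential} and \emph{normal}, and give weight $j$ to $y^jT_Y$ and to $y^{j+1}\OO_Y\partial_y$. The completion of $U$ is defined by a cocycle with values in $\exp\mathfrak n$. Trivializing it with smooth coefficients gives, as usual, an $\mathfrak n$-valued $(0,1)$-form $\mu$ with
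$$\db\mu+\tfrac12[\mu,\mu]=0,$$
defined up to gauge transformations. Formal vector fields are the solutions of $\db v+[\mu,v]=0$, and the model corresponds to $\mu=\alpha\, v$. We scale $\alpha$ so that the coefficient of $y^{k+1}\partial_y$ in $\mu$ is cohomologous to $-\alpha/k$.

The action of $T$ on $H^1(Y,E)$ is holomorphic, hence trivial. Suppose $\mu$ is $T$-invariant in weights $<j$. Then its term of weight $j$ differs from its $T$-average by a closed form, which is therefore exact. By successive gauge transformations we make $\mu$ invariant. From now on all forms and gauge transformations are invariant, which can be achieved by averaging.

If $\alpha(\bar Z)=1$ for some $Z\in\mathfrak t$, contract the integrability equation with $\bar Z$. By invariance, $v=\mu(\bar Z)$ satisfies $\db v+[\mu,v]=0$. Moreover $v(y)=-y^{k+1}/k+\cdots$, so $\hat v$ exists. If $c_1(Y)=0$, take a Ricci-flat K\"ahler metric \cite{Yau}. By Bochner's principle, $\alpha$ and all holomorphic vector fields are parallel. So $\Aut^0(Y)$ is compact, and a multiple of the metric dual of $\alpha$ is such a $Z$.

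Assume now that $\hat v$ exists. Let $v$ be the average of $-\hat v/k$, and put $b=v(y)$ and $\mu'=\mu-\alpha v$. Then $\mu'$ is integrable, transforms like $\mu$ under gauge transformations, and
\begin{equation}\label{eq:sym}
\db v+[\mu',v]=0.
\end{equation}
Elements of $\mathfrak t[[y]]$ commute with invariant tangential terms. So \eqref{eq:sym} shows inductively that the tangential coefficients of $v$ of weight $\le k$ belong to $\mathfrak t$.

Let $\beta y^{j+1}$ be the leading term of $\mu'(y)$. If $j=k$, then $\beta$ is exact by the choice of $\alpha$. If $j>k$, apply \eqref{eq:sym} to the function $y$:
$$\db b+\mu'(b)=v(\mu'(y)).$$
Inductively, the coefficients $b_i$ of $b$ are constant for $i\le j+k$, and then $\db b_{j+k+1}=\frac{k-j}{k}\beta$. So $\beta$ is exact in both cases and can be removed. In the limit $\mu'$ is tangential, and then $b\in\C[[y]]$.

Let $y^j\tau$ now be the leading term of $\mu'$. By \eqref{eq:sym}, the tangential coefficients $v_i$ of $v$ lie in $\mathfrak t$ for $i<j+k$, and $\db v_{j+k}=-\frac jk\tau$. So $\tau$ can be removed by a tangential gauge transformation. In the limit $\mu=\alpha v$, where $v=b(y)\partial_y+w(y)$ and $w\in y\mathfrak t[[y]]$.

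Finally, a formal change of $y$ gives $dy/b=dt$ for some $\nu$. Write $w\,dt=-dQ+dh$ with $h\in y\mathfrak t[[y]]$. The change $x\mapsto\exp(-h(y))x$ removes $h$, and we reach the model. \qed

\subsection{Uniformization of the models}
Put $\nu'=\nu-\ell(q_0)$. On $\HH=\{\Re z<-R\}$, with $R$ large, consider the function $\xi(z)=e^{-kz}+\nu'z$. Let $P_\HH=Y\times\HH$ carry the complex structure and the product metric induced from $P$.

\begin{lemma}\label{L:cover}
The inverse of $\Pi$ is a holomorphic covering $\varpi$ from $P_\HH$ onto a punctured neighborhood of $Y$ in $U_{k,\nu,Q}$. We have $y\circ\varpi\sim e^z$, $d\varpi=O(1)$ and $d\Pi=O(|y|^{-k-1})$, uniformly on $P_\HH$.
\end{lemma}

\begin{proof}
With $z=\log y+\epsilon$, the equation $\xi(z)=t(y)+\ell(Q(y))$ becomes
$$e^{-k\epsilon}-1+\nu'y^k\epsilon=y^k\big(\ell(Q(y))+\ell(q_0)\log y\big).$$
Since $\ell$ is antilinear, the right-hand side is single-valued. It is $O(|y|^{1/2})$, as are its derivatives with respect to $\log y$ and $\log\bar y$. The small solution $\epsilon$ has the same properties, so $\log y\mapsto z$ is a diffeomorphism commuting with translation by $2i\pi$. The estimates follow from \eqref{eq:Pi} and the compactness of $T$.
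\end{proof}

\subsection{Small divisors}
Let $D_\lambda=\db-\lambda\alpha$ act on sections of $E$, and let $r=\min_\lambda\dim\ker D_\lambda$. Denote by $\sv(\lambda)$ the $(r+1)$-th smallest singular value of $D_\lambda$ on $L^2$, and by $\|\cdot\|_s$ the norm of the Sobolev space $H^s$ on $Y$.

\begin{lemma}\label{L:sv}
There are a set $\mathcal Z\subset\C$, with a bounded number of points in each unit disc, and constants $c,d>0$ such that
$$\sv(\lambda)\ge c\min(1,\dist(\lambda,\mathcal Z))^d.$$
\end{lemma}

\begin{proof}
Define $\sv$ in the same way for $\db-\beta$, where $\beta$ is any antiholomorphic $1$-form. If $\beta$ defines the trivial line bundle, then $\exp\int(\beta-\bar\beta)$ is a single-valued unitary gauge transformation. So $\sv$ is a continuous function on the compact torus $\mathrm{Pic}^0(Y)$.

Let $\mathbb T$ be the closure of the subgroup $\{L_\lambda\}$, and let $\beta_0$ represent a point of $\mathbb T$. The line $\beta_0+\C\alpha$ has dense image in $\mathbb T$, so $\sv$ is positive somewhere on it. By analytic Fredholm theory, the kernel has dimension $\le r$ outside a discrete subset of this line.

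Let $W=\ker(\db-\beta_0)$. Near $\beta_0$, Schur's complement reduces $\db-\beta$, by invertible holomorphic factors, to the direct sum of an isomorphism and an operator $A(\beta)$ defined on $W$. Choose a minor $\delta(\beta)$ of $A(\beta)$, of size $\dim W-r$, that does not vanish identically on the line. (Take $\delta=1$ if $\dim W\le r$.) The max-min principle gives $\sv\ge c|\delta|$ near $\beta_0$. By Weierstrass preparation,
$$|\delta(\beta+\lambda\alpha)|\ge c\prod_{i=1}^{d}|\lambda-\zeta_i(\beta)|$$
for $\beta$ near $\beta_0$ and $\lambda$ small. Finitely many such neighborhoods cover $\mathbb T$, so the constants are uniform. Apply this at the points of a fine grid in $\C\alpha$, and let $\mathcal Z$ be the set of roots obtained.
\end{proof}

In particular $\Sigma=\C$ if $r>0$, and $\Sigma\subset\mathcal Z$ if $r=0$. Define $\Theta$ as the set of $\theta$ for which there is $c>0$ with
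$$\dist(\zeta,e^{i\theta}\R_+)\ge c|\zeta|^{-2}\qquad\text{for all }\zeta\in\mathcal Z\setminus\{0\}.$$
It has full measure, because $\sum_{\zeta\ne0}|\zeta|^{-3}<\infty$.

\begin{lemma}\label{L:KS}
Let $\theta\in\Theta$. On a neighborhood of the closed ray $e^{i\theta}\R_+$ there are operators $K_\lambda$ and $S_\lambda$, bounded on every $H^s$ and holomorphic in $\lambda$ except for a pole of $S_\lambda$ at $0$, such that
$$D_\lambda K_\lambda=0,\qquad S_\lambda D_\lambda=1-K_\lambda,\qquad K_\lambda S_\lambda=0.$$
For $|\lambda|\ge1$ on the ray, the norm of $S_\lambda$ on $H^s$ grows at most polynomially.
\end{lemma}

\begin{proof}
On the line $e^{i\theta}\R$, the Laplacian $\Delta_\lambda=D_\lambda^*D_\lambda$ is a self-adjoint family with compact resolvent, polynomial in the real parameter. Its eigenvalues and eigenvectors can therefore be chosen analytic \cite[VII, Theorem 3.9]{Kato}. Let $K_\lambda$ be the orthogonal projector associated with the $r$ identically zero eigenvalues. Put $S_\lambda=(\Delta_\lambda+K_\lambda)^{-1}D^*_\lambda$ and continue both analytically. On the open ray, the $L^2$ norm of $S_\lambda$ is $1/\sv(\lambda)$, which is finite, and is $O(|\lambda|^{2d})$ at infinity. Elliptic estimates for $\Delta_\lambda$ give the assertions on $H^s$.
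\end{proof}

Note that $DSD=D$ and $SDS=S$, and that $K=0$ when $\Sigma\neq\C$.

\section{Sectorial symmetries}\label{S:sym}

\subsection{Some sheaves on the circle of directions}
A \emph{sectorial domain of opening $I$} is an open set containing, for each $I'\Subset I$, a sector $\{|\xi|>R,\ \arg\xi\in I'\}$ over the whole of $Y$. For long intervals it lies on the cover where $\arg\xi$ is single-valued. In a neighborhood we take $\xi=y_i^{-k}$, and we transport directions by formal isomorphisms.

A \emph{sectorial isomorphism} is a holomorphic map on such a domain which, in local coordinates and uniformly on these sectors, has a formal isomorphism as asymptotic expansion. \emph{Flat} means $O(|\xi|^{-L})$ on these sectors for all $L$. Passing to germs, we get sheaves $\G_P$ and $\V$ on $\R$. They consist of the automorphisms of $P$ at flat distance from the identity, and of the flat holomorphic vector fields. By Lemma \ref{L:cover}, $\Pi$ identifies $\G_{U_{k,\nu,Q}}$ with $\G_P$ over any interval.

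\begin{prop}\label{P:GV}
The map $\Phi\mapsto\Phi^*\partial_\xi-\partial_\xi$ is an isomorphism of sheaves of sets $\G_P\to\V$.
\end{prop}

\begin{proof}
We work on the stalks at a direction $\vartheta$. Let $\tau_u$ be the isometry $\xi\mapsto\xi+ue^{i\vartheta}$, for real $u$. If $\Phi^*\partial_\xi=\partial_\xi+V$, then $\Phi$ conjugates the two flows, and flatness gives
$$\Phi=\lim_{u\to+\infty}\Phi_u,\qquad\Phi_u=\tau_{-u}\circ\exp\big(ue^{i\vartheta}(\partial_\xi+V)\big).$$
This proves injectivity. Conversely, given $V$, the maps $\Phi_u$ form the flow of the time dependent field $e^{i\vartheta}\tau_u^*V$. On a narrow sector this field is $O((|\xi|+u)^{-L})$ for all $L$. So the limit exists, belongs to $\G_P$ and conjugates the two flows.
\end{proof}

\subsection{Expansion of flat vector fields}
A vector field on $P$ is holomorphic if and only if it is holomorphic in $\xi$ and is killed by
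$$D=\db_Y+\alpha\,\partial_\xi.$$
Assume in this subsection that $\Sigma\neq\C$. For an interval $I$ of length $\le\pi$, put
$$I^\vee=\{\lambda\ ;\ \Re(\lambda e^{i\vartheta})\ge0\text{ for all }\vartheta\in I\}.$$
Let $V$ be a holomorphic vector field of opening $I$ which is $O(|\xi|^{-2})$ on subsectors. Integrating to infinity in directions of $I$, define
$$\varphi(\lambda)=\int_{\xi_0}^\infty e^{\lambda(\xi-\xi_0)}V(\cdot,\xi)\,d\xi,\qquad\lambda\notin I^\vee.$$
An integration by parts gives
\begin{equation}\label{eq:phi}
D_\lambda\varphi(\lambda)=\alpha V(\cdot,\xi_0).
\end{equation}
The operator $D_\lambda$ is injective off $\Sigma$. By Schur's reduction it has a meromorphic left inverse near every point, holomorphic if the point is not in $\Sigma$. Hence $\varphi$ extends to a meromorphic solution of \eqref{eq:phi} on $\C$, with poles in $\Sigma\cap I^\vee$. It is bounded along a ray ending at $0$, so $0$ is not a pole. The residues
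$$V_\sigma=-\mathop{\mathrm{Res}}_{\lambda=\sigma}\ e^{-\lambda(\xi-\xi_0)}\varphi(\lambda)$$
do not depend on $\xi_0$, and they belong to $\mathfrak g_\sigma$ by \eqref{eq:phi}.

If $V\in\mathfrak g_\sigma$, the same integral gives a rational function $\varphi$ with the single pole $\sigma$, and $V_\sigma=V$. By Lemma \ref{L:sv} this pole has order at most $d$. So $e^{\sigma\xi}V$ has degree less than $d$, and $\mathfrak g_\sigma$ is finite dimensional.

\begin{prop}\label{P:res}
The field $V$ is determined by the family $(V_\sigma)$, $\sigma\in\Sigma\cap I^\vee\setminus\{0\}$. Every finitely supported family comes from $\V(I)$. If the mutual distances in $\Sigma$ are bounded below, the families coming from $\V(I)$ are exactly those with $\|V_\sigma\|\le C^{|\sigma|}$ for some $C$.
\end{prop}

\begin{proof}
Fix $\epsilon>0$. Around each point of $\C$ there is a circle of radius between $\epsilon/2$ and $\epsilon$ whose distance to $\mathcal Z$ is bounded below uniformly. By \eqref{eq:phi} and Lemma \ref{L:sv}, $\varphi$ is uniformly bounded in $L^2$ on these circles.

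If all $V_\sigma$ vanish, then $\varphi$ is entire and bounded, hence constant. Then \eqref{eq:phi} gives $\alpha\varphi=0$, so $V(\cdot,\xi_0)=0$ for every $\xi_0$. Finite families are realized by finite sums.

In the last case, take $\epsilon$ so small that the circle around $\sigma$ encloses no other point of $\Sigma$. It gives a bound $C^{|\sigma|}$ for the $L^2$ norm of $V_\sigma$ on $\{|\xi|\le2\}$, hence for $\|V_\sigma\|$. Conversely, such bounds imply
$$|V_\sigma|\le C_1^{|\sigma|}(1+|\xi|)^de^{-\Re(\sigma\xi)}.$$
On each subsector, $\Re(\sigma\xi)\ge c|\sigma\xi|$ for $\sigma\in I^\vee$. So $\sum V_\sigma$ converges to an element of $\V(I)$. For $\xi_0$ large, the corresponding series of rational functions converges locally uniformly off $\Sigma$. The sum therefore has the prescribed residues.
\end{proof}

For $\theta\in\Theta$, the cone $I_\theta^\vee=e^{i\theta}\R_+$ meets $\Sigma$ only at $0$. Hence
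\begin{equation}\label{eq:unique}
\V(I_\theta)=0\qquad\text{and}\qquad\G_P(I_\theta)=\{\id\}.
\end{equation}
This is the uniqueness assertion of Lemma \ref{LEM:sect}. Applying Proposition \ref{P:res} to a high derivative $\partial_\xi^jV$, we also see that \emph{a holomorphic vector field of opening $I_\theta$ with polynomial growth belongs to $\mathfrak g_0$}.

\subsection{Wide sectors}
The following variant of Bochner's tube theorem holds whatever $\Sigma$ is.

\begin{lemma}\label{L:tube}
A holomorphic vector field $W$ defined over a sector $\Omega\subset\{|\xi|>R\}$ of opening between $\pi$ and $2\pi$ (strictly) extends to $P$.
\end{lemma}

\begin{proof}
We may assume that $\Omega$ is bisected by $\R_+$. Let $\varrho(x,\xi)$ be the radius of convergence of $W(x,\cdot)$ at $\xi$, and $u$ the upper regularization of $-\log\varrho$. By Hartogs' theorem $u$ is plurisubharmonic or identically $-\infty$, and $u\le-\log\dist(\xi,\partial\Omega)$. So $u\to-\infty$ at both ends of the real hypersurface $\{\Re\xi=2R\}$.

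Suppose $u\not\equiv-\infty$ on this hypersurface. Among its maximum points there, choose $(x_0,\xi_0)$ with $\Im\xi_0$ largest, and normalize $a(x_0)=0$. On the local complex hypersurface $t=\xi_0-\overline{a(x)}$ we have $\xi=\xi_0+2i\Im a(x)$. By the maximum principle $u$ is constant on it. This is a contradiction, because $\Im a$ takes positive values. So each $W(x,\cdot)$ is entire, and the extension is holomorphic on $P$ by Hartogs' lemma.
\end{proof}

\section{Analytic classification}

In this section we assume Lemma \ref{LEM:sect}, which is proved in Section \ref{S:norm}.

\subsection{Cocycles and their realization}
Let $U$ be as in Theorem \ref{THM:main}, and let $\hat\Psi:U\to U'$ be a formal isomorphism. Lift it to the cyclic covers, and apply Lemma \ref{LEM:sect} to both $U^\sharp$ and $U'^\sharp$. The covering $U^\sharp\to U$ is one-to-one over short intervals of directions. We thus get, for each $\theta\in\Theta$, a sectorial isomorphism $\Psi_\theta:U\to U'$ of opening $I_\theta$ asymptotic to $\hat\Psi$. The maps $\Psi_\theta^{-1}\circ\Psi_{\theta'}$ define a class in $H^1(\mathbb S^1,\G_U)$, which depends only on the point of $\M(U)$.

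Suppose that $(U',\hat\Psi')$ and $(U'',\hat\Psi'')$ have the same class. After correction by sections of $\G_U$, the maps $\Psi_\theta''\circ\Psi_\theta'^{-1}$ glue on $U'\setminus Y$. By Riemann's theorem the result extends across $Y$, so $\hat\Psi''\circ\hat\Psi'^{-1}$ converges.

Conversely, any class is represented on a cyclic covering by arcs $A_j$, in which only consecutive arcs meet, by sections $\Phi_j\in\G_U(A_j\cap A_{j+1})$. We argue as in \cite{Malgrange} and \cite[Section 5]{LTV}. Write $\Phi_j$ as the Riemannian exponential of a flat smooth vector field, and multiply this field by a cut-off function of the direction. After shrinking the overlaps, we obtain a smooth sectorial diffeomorphism $\Psi_{j+1}$ over $A_{j+1}$, equal to $\Phi_j$ over $A_j\cap A_{j+1}$ and to the identity over $A_{j+1}\cap A_{j+2}$. It is flat to the identity with all derivatives.

Since $\Psi_j^{-1}\circ\Psi_{j+1}=\Phi_j$ is holomorphic, the push-forwards of the complex structure by the $\Psi_j$ agree. They differ from the original structure by a flat tensor, so they extend smoothly across $Y$. The extension is integrable by continuity. The Newlander--Nirenberg theorem gives a neighborhood $U'$ of $Y$. The identity map $U\to U'$ is holomorphic to infinite order along $Y$, so its Taylor expansion is a formal isomorphism. The holomorphic maps $\Psi_j:U\to U'$ are asymptotic to it and have the prescribed cocycle. This proves part (1) of Theorem \ref{THM:main}.

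\subsection{Free parameters}
Assume $\Sigma\ne\C$. Extend the sequence $(\theta_j)$ by $\theta_{j+l}=\theta_j+2\pi k/m$, and write $I_j=I_{\theta_j}$. The sectorial normalization of $U^\sharp$ identifies $\G_U$ with $\G_P$ over $I_j$, for $0\le j<l$. By \eqref{eq:unique}, each point of $\M(U)$ has a unique $\Psi_j$ over $I_j$. It therefore has well defined invariants
$$\Phi_j=\Psi_j^{-1}\circ\Psi_{j+1}\in\G_U(I_j\cap I_{j+1}),$$
periodic in $j$. They determine that point by part (1).

Any periodic family $(\Phi_j)$ occurs. Indeed, realize its restriction to a cyclic covering by arcs $A_j\subset I_j$. Then extend $\Psi_j$ to $I_j\cap A_i$, for $i>j$, by $\Psi_i\circ\Phi_{i-1}^{-1}\circ\dots\circ\Phi_j^{-1}$, and similarly for $i<j$. This makes sense because $I_j\cap I_i\subset I_h$ for all $h$ between $i$ and $j$.

Finally, $(I_j\cap I_{j+1})^\vee$ is the cone $\theta_j\le\arg\lambda\le\theta_{j+1}$, and its boundary meets $\Sigma$ only at $0$. Parts (2) and (3) of Theorem \ref{THM:main} now follow from Propositions \ref{P:GV} and \ref{P:res}. \qed

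\subsection{Proof of Corollary \ref{COR:CY}}
The cover $Y^\sharp$ also has $c_1=0$, so Theorem \ref{THM:formal} applies to it. For a Ricci-flat metric, holomorphic sections of $E\otimes L_\lambda$ are parallel. So for $\lambda\in\Sigma$ the bundle $L_\lambda^{-1}$ is a direct summand of $E$. There are finitely many such summands up to isomorphism. Hence $\Sigma$ is a finite union of cosets of $\Gamma$, and Theorem \ref{THM:main}(3) applies.

Let $Y$ be a torus and $m=1$. Then $E$ is trivial, so $\Sigma=\Gamma$, and $P$ is a quotient group of $\C^{n+1}$. The functions
$$e_\gamma=\exp\Big(-\gamma\xi+\int_0^x(\gamma\alpha-\overline{\gamma\alpha})\Big),\qquad\gamma\in\Gamma,$$
are holomorphic characters of $P$. For a basis of $\Gamma$ their differentials are independent, so they map $P$ onto $\mathrm{Hom}(\Gamma,\C^*)$. (For $n=1$ this map is Serre's isomorphism.) Since $\alpha$ is not exact, a holomorphic function on $P$ that is polynomial in $\xi$ is constant. Hence $\mathfrak g_\gamma=e_\gamma\C^{n+1}$.

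Translations of $P$ come from automorphisms of the model, namely the flows of $H^0(Y,T_Y)\oplus\C v$. Conversely, take a formal automorphism of the model of the allowed kind and realize it over $I_\theta$. On $P$ it reads $p\mapsto p+h(p)$, where $h$ has values in $\C^{n+1}$ and polynomial growth. So $h\in\mathfrak g_0$ is constant. Since translations multiply each $e_\gamma$ by the value of that character, the description of the quotient follows. \qed

\subsection{Proof of Corollary \ref{COR:FP}}
Write $U_0=U_{k,\nu,Q}$. If $\Sigma=\{0\}$, then $\M(U_0)$ is a point, which means that all formal isomorphisms from $U_0$ converge.

Otherwise, some $\mathfrak g_\sigma$ with $\sigma\neq0$ is non zero. It gives a section $\Phi\ne\id$ of $\G_{U_0}$ over a short arc. Realize the cocycle whose only non trivial term is $\Phi$. We get a neighborhood $U$ and a sectorial isomorphism $\Psi:U_0\to U$, of opening larger than $2\pi k$, whose two ends differ by $\Phi$.

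Suppose that $U$ is isomorphic to $U_0$, and identify them. By Lemma \ref{L:tube}, the field $\Pi_*\Psi^*v$ extends to $P$. It has polynomial growth in every direction, so it is polynomial in $\xi$. The monodromy of $\Pi$ is a translation by an element of $T\times\C$, and preserves this property. So the two determinations of $\Psi^*v$ over the short arc are polynomial in $\xi$. Their difference is flat, hence zero. Thus $\Psi\circ\Phi\circ\Psi^{-1}$ preserves $v$, and it is the identity by Proposition \ref{P:GV}. This is a contradiction. \qed

\section{Sectorial normalization}\label{S:norm}

\subsection{Overview of the proof}
We prove the existence part of Lemma \ref{LEM:sect}. To lighten the notation we take $\theta=0$. Choose an integer $M\ge1$ such that the pole of $S_\lambda$ at $0$ has order at most $M-1$, and put $N=2M+1$.

We first write the problem as an equation $Df=F(f)$, with no derivative on the right-hand side. Its Borel transform is a convolution equation on $\R_+$. We solve a projection of it, and show that the solutions satisfy the full equation. Finally we find a solution of exponential growth and take its Laplace transform.

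\subsection{The functional equation}
Choose a smooth family of holomorphic charts $\varepsilon_x:(T_xY,0)\to(Y,x)$ tangent to the identity. For $p=(x,t)$ and $f=(f',f'')$ in a small ball $B_x\subset E_x$, put $e_p(f)=(\varepsilon_x(f'),t+f'')$.

A function of $p\in P_\HH$, possibly depending holomorphically on $f$, is said to be $O_L$ if it and each of its derivatives in $x,\xi,\bar\xi$ are $O(|y|^{kL})$ uniformly on $P_\HH$. We shrink $\HH$ and the balls when needed.

\begin{lemma}\label{L:charts}
For each $L$ there is a smooth family of holomorphic charts $\kappa_p$ of $U$, $p\in P_\HH$, with values in $B_x$, such that:
\begin{enumerate}
\item for fixed $x$, the point $\kappa_p^{-1}(f)$ depends holomorphically on $(\xi,f)$;
\item $\kappa_p\circ\psi\circ\varpi\circ e_p=\id+O_L$ for every local biholomorphism $\psi$ that agrees with $\hat\Psi$ to high enough order along $Y$.
\end{enumerate}
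\end{lemma}

\begin{proof}
Cover $Y$ by the domains of finitely many such $\psi_i$, and take a subordinate partition of unity $(\chi_i)$. By Lemma \ref{L:cover} and Cauchy's estimates, the charts $(\psi_i\circ\varpi\circ e_p)^{-1}$ differ from each other by maps $\id+O_{L+2}$. Their linear combination with coefficients $\chi_i(\varpi(p))$ is a chart $\tilde\kappa_p$ satisfying (2) with $L+2$ in place of $L$.

Put $H(p,f)=(\partial_{\bar\xi}\tilde\kappa_p)(\tilde\kappa_p^{-1}(f))$. It is $O_{L+2}$, since $e_p$ is holomorphic in $\xi$. The curve $z\mapsto\tilde\kappa_p^{-1}(f+\phi(z))$ is holomorphic if and only if
$$\partial_{\bar z}\phi=\overline{\xi'(z)}\,H(p,f+\phi).$$
The right-hand side and its derivative in $\phi$ are $O(e^{(kL+1)\Re z})$. A right inverse of $\partial_{\bar z}$ on $\HH$ is
$$g\mapsto\frac{1}\pi\int_\HH\frac{(\zeta+\bar\zeta)\,e^{kL(z-\zeta)}}{(z+\bar\zeta)(z-\zeta)}\,g(\zeta)\,dA(\zeta).$$
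We have $|z+\bar\zeta|\ge\max(1,|z-\zeta|)$. So this operator sends functions $O(e^{(kL+1)\Re z})$ to functions $O(e^{kL\Re z})$, with norm tending to $0$ as $\HH$ shrinks.

The contraction principle gives a solution $\phi(p,f)$, holomorphic in the parameter $f$ and smooth in the parameter $x$. Differentiating the fixed point equation in $x$, and using interior elliptic estimates in $\xi$, we get $\phi=O_L$. Set $\kappa_p^{-1}(f)=\tilde\kappa_p^{-1}(f+\phi(p,f))$.
\end{proof}

Fix these charts for $L=N$. Let $f$ be a small section of $E$, holomorphic in $\xi$, and put $\Psi(p)=\kappa_p^{-1}(f(p))$. In local holomorphic coordinates $(p_i)$ and frames, define
$$F_{\bar\imath}(p,f)=\frac{\partial\kappa_p}{\partial\bar p_i}(\kappa_p^{-1}(f)),\qquad G_j(p,f)=-\frac{\partial\kappa_p}{\partial p_j}(\kappa_p^{-1}(f)).$$
Both are holomorphic in $(\xi,f)$, and $F$ vanishes on $\partial_{\bar\xi}$. Differentiating $f(p)=\kappa_p(\Psi(p))$ gives
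$$d\kappa_p\circ\db\Psi=Df-F(f)=:\rho(f),\qquad d\kappa_p\circ\partial\Psi=\partial f+G(f)=:J(f).$$
So $\Psi$ is holomorphic if and only if
\begin{equation}\label{eq:main}
Df=F(f).
\end{equation}
By (2), we have $F=F^0+O_N$ and $G=G^0+O_N$, where $F^0$ and $G^0$ are attached to the charts $e_p^{-1}$ and do not depend on $\xi$. Since $e_p^{-1}$ vanishes at $p$ and has differential $\id$ there,
$$F^0=O(|f|^2),\qquad G^0=\id+O(|f|).$$

Denote by a prime the derivative in $f$. Equality of the mixed derivatives of $\kappa_p$ reads $\partial_{\bar\imath}G_j+G_j'F_{\bar\imath}+\partial_jF_{\bar\imath}-F_{\bar\imath}'G_j=0$. It follows that, for every $f$,
\begin{equation}\label{eq:J}
DJ-F'(f)J=\mathcal E,\qquad\text{where}\quad\mathcal E_{\bar\imath j}=\partial_j\rho_{\bar\imath}+G_j'(f)\rho_{\bar\imath}.
\end{equation}
Thus, at a solution, $J$ conjugates the linearized equation to $D$.

For $L\geq N$, let $f_L$ be the section representing the centers of the charts of order $L$ given by Lemma \ref{L:charts}. It is holomorphic in $\xi$, and
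\begin{equation}\label{eq:approx}
f_N=0,\qquad f_{L+1}-f_L=O_L,\qquad\rho(f_L)=O_L.
\end{equation}

\subsection{The equation in the Borel plane}
Let $g$ be $O_L$ and holomorphic in $\xi$, with $L\ge2$. Its Borel transform $\check g(\lambda)=\frac1{2i\pi}\int e^{\lambda\xi}g\,d\xi$ is holomorphic on the Riemann surface of $\log\lambda$, and
\begin{equation}\label{eq:borel}
\|\check g(\lambda)\|_s\le C_s|\lambda|^{L-1}e^{R_0|\lambda|}\,|w(\lambda)|,\qquad w(\lambda)=e^{i\nu'\lambda\arg\lambda/k}.
\end{equation}
To see this for $\arg\lambda=\vartheta$, use the coordinate $\eta=e^{i\vartheta}(\xi-i\nu'\vartheta/k)$ around the line $\Im z=\vartheta/k$. It satisfies $|\eta|\asymp|y|^{-k}$ uniformly in $\vartheta$, and $e^{\lambda\xi}=e^{|\lambda|\eta}w(\lambda)$. Integrate along $\Re\eta=R_0+1/|\lambda|$. Bending the contour shows that the results for different $\vartheta$ continue each other analytically.

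On a half-plane, $g$ is the Laplace transform $\int_0^\infty e^{-\lambda\xi}\check g\,d\lambda$. Products become convolutions, and $D$ becomes $D_\lambda$.

Let $\B_L$ be the space of functions $f$ on $\R_+$, with values in smooth tensors on $Y$, such that $\lambda^{-L}\|f(\lambda)\|_s$ is integrable on every $[0,\Lambda]$ for every $s$. Put $\B_\infty=\bigcap_L\B_L$. We have $\B_L*\B_{L'}\subset\B_{L+L'}$. We always take $s\ge n+3$, so that $H^{s-1}$ is an algebra, and we use the norms
\begin{equation}\label{eq:norm}
\int_0^\Lambda\|f(\lambda)\|_s\,\lambda^{-M}e^{-R\lambda}\,d\lambda.
\end{equation}
For fixed $f\in\B_M$ they tend to $0$ as $R\to\infty$.

We can therefore substitute any $f\in\B_M$ in the Taylor series of $F$ and $G$, with convolution as product. Here the $O_N$ parts of the coefficients are replaced by their Borel transforms, and the coefficients of $F^0$ and $G^0$ act by multiplication. We keep the notation $F(f)$, $J(f)$, $\rho(f)$. Their restrictions to $[0,\Lambda]$ depend only on that of $f$. Identity \eqref{eq:J} remains true, as one sees by truncating $f$ and taking Laplace transforms.

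For $f,g\in\B_M$, both $F'(f)$ and $J(f)-\id$ lie in $\B_M$, and $J(f)$ is invertible for convolution. Since $F^0=O(|f|^2)$, we have $F(f)\in\B_{2M}$. Since $S$ maps $\B_{L+M}$ to $\B_{L+1}$, we also have
\begin{equation}\label{eq:gain}
f-g\in\B_L\quad\Longrightarrow\quad S(F(f)-F(g))\in\B_{L+1}.
\end{equation}

\begin{lemma}\label{L:fixed}
For each $b\in\B_M$, the equation $f=Kb+SF(f)$ has a unique solution $f[b]\in\B_M$. Its restriction to $[0,\Lambda]$ is an analytic function of that of $b$, for the norms \eqref{eq:norm}.
\end{lemma}

\begin{proof}
Fix $\Lambda$ and $s$. For the norm \eqref{eq:norm}, $SF(f)$ is a power series in $f$ whose term of degree $j$ has norm at most $C^{j+1}$, with $C$ independent of large $R$. As $R\to\infty$, the terms of degree $0$ and $1$ tend to $0$ by \eqref{eq:borel}, and so does $Kb$. The map is thus a contraction of a small ball of fixed radius. Any given solution lies in this ball for $R$ large. This gives uniqueness, and independence of $\Lambda$ and $s$.
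\end{proof}

Since $SD=1-K$, a solution $f$ of \eqref{eq:main} on $[0,\Lambda]$ coincides there with $f[f]$.

Choose $\epsilon_L\to0$ fast enough, and put
$$f^\flat=\sum_{L\ge N}\mathbf 1_{[0,\epsilon_L]}(\check f_{L+1}-\check f_L).$$
By \eqref{eq:approx} and \eqref{eq:borel}, $f^\flat-\check f_L\in\B_{L-1}$ for all $L\ge N$, and $\rho(f^\flat)\in\B_\infty$. Now $f^\flat=Kf^\flat+SF(f^\flat)+S\rho(f^\flat)$, so \eqref{eq:gain} gives by induction
\begin{equation}\label{eq:flat}
f[f^\flat]-f^\flat\in\B_\infty,\qquad\rho(f[f^\flat])\in\B_\infty.
\end{equation}

\subsection{Vanishing of the obstructions}

\begin{prop}\label{P:solve}
For every $b\in\B_M$, the function $f[b]$ solves \eqref{eq:main} on $\R_+$.
\end{prop}

\begin{proof}
\emph{Step 1: $\rho(f[b])\in\B_\infty$.} If $K=0$, this is \eqref{eq:flat}. In general, put $f^\tau=f[(1-\tau)f^\flat+\tau b]$ and $\rho^\tau=\rho(f^\tau)$ for $\tau\in[0,1]$. Since $\rho^\tau=(DS-1)F(f^\tau)$, we have $S\rho^\tau=0$. Write $\partial_\tau f^\tau=J*h$, with $J=J(f^\tau)$ and $h\in\B_M$. By \eqref{eq:J},
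$$\partial_\tau\rho^\tau=J*Dh+\mathcal E*h.$$
Applying $DS$ and using $DSD=D$, we obtain
$$Dh=-DS\big((J-\id)*Dh+\mathcal E*h\big).$$
Suppose that $\rho^\tau$ is bounded in $\B_L$, uniformly in $\tau$; this is true for $L=M$. Then $\mathcal E*h$ is bounded in $\B_{L+M}$. Using the last identity repeatedly, we find that $Dh$ is bounded in $\B_{L+1}$, and hence so is $\partial_\tau\rho^\tau$. Since $\rho^0\in\B_\infty$, integration in $\tau$ shows that $\rho^\tau$ is bounded in $\B_{L+1}$. Step 1 follows by induction.

\emph{Step 2: the case $b=\lambda^{M+\nu'\lambda/k}b_0(\lambda)$, with $b_0$ polynomial in $\lambda$.} Fix $\Lambda$. In the Riemann surface of $\log\lambda$, consider the domain
$$\{0<|\lambda|<\epsilon\}\ \cup\ \{0<|\lambda|<\Lambda,\ |\arg\lambda|<\epsilon\},$$
with $\epsilon$ so small that $K_\lambda$ and $S_\lambda$ are defined near its closure. For a holomorphic function $f$ on it, take the supremum over all rays of the norm \eqref{eq:norm} of $f/w$. Along each ray $w$ is an exponential, so the convolution estimates are unchanged. By \eqref{eq:borel}, the proof of Lemma \ref{L:fixed} applies in this Banach space. Thus $f[b]$ and $\rho=\rho(f[b])$ extend holomorphically to the domain, with finite norm.

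Set $\lambda=e^{-\zeta}$ and $g(\zeta)=\lambda^{-\nu'\lambda/k}\rho(\lambda)$. The integrals of $\|g\|_{s-1}$ along horizontal half-lines are uniformly bounded. So $g$ is bounded on a right half-plane by the mean value inequality. For $\delta>0$, the function $\int_\zeta^{\zeta+\delta}g$ is bounded there too. By Step 1 it is $O(e^{-L\zeta})$ on the real axis for every $L$. It therefore vanishes, by the Phragm\'en--Lindel\"of principle. Hence $g=0$, and $\rho=0$ on $]0,\Lambda[$ by analytic continuation.

\emph{Step 3.} The functions $b$ of Step 2 are dense for each norm \eqref{eq:norm}, by Weierstrass' approximation theorem. We conclude by the continuity of $b\mapsto f[b]$.
\end{proof}

In particular, every solution of \eqref{eq:main} on an interval $[0,\Lambda]$ extends to a solution on $\R_+$.

\subsection{Exponential growth}
Put $|f|_{R,s}=\int_0^\infty\|f(\lambda)\|_se^{-R\lambda}d\lambda$, and fix $s$.

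\begin{prop}\label{P:growth}
There is a solution $f\in\B_M$ of \eqref{eq:main}, equal to $f[f^\flat]$ on $[0,1]$, such that $|(1+\lambda)f|_{R,s}<\infty$ for some $R$.
\end{prop}

\begin{proof}
There is $\epsilon>0$ such that, for $R$ large, the inequality
\begin{equation}\label{eq:small}
|(1+\lambda)f|_{R,s}\le\epsilon
\end{equation}
implies that $F(f)$, $F'(f)$ and $J(f)^{\pm1}-\id$ have norm $|\cdot|_{R,s-1}$ at most $1$.

Suppose that $f\in\B_M$ is supported in $[0,\Lambda]$, with $\Lambda\ge1$, solves \eqref{eq:main} there and satisfies \eqref{eq:small}. Write $J=J(f)$ and $u=\mathbf 1_{]\Lambda,2\Lambda]}F(f)$. Let $g$ be supported in $]\Lambda,2\Lambda]$. Terms of degree at least two in $g$ vanish on $[0,2\Lambda]$. So $f+g$ is a solution on $[0,2\Lambda]$ if and only if
\begin{equation}\label{eq:lin}
Dg-F'(f)*g=u\quad\text{on }[0,2\Lambda].
\end{equation}
The term $\mathcal E$ of \eqref{eq:J} vanishes on $[0,\Lambda]$. Hence \eqref{eq:lin} is equivalent to
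$$D(J^{-1}*g)=J^{-1}*u\quad\text{on }[0,2\Lambda].$$
This equation has a solution, by Proposition \ref{P:solve}. Since $DSD=D$, one solution is
$$g=\mathbf 1_{]\Lambda,2\Lambda]}\,\big(J*S(J^{-1}*u)\big).$$
Lemma \ref{L:KS} bounds $|g|_{R,s-1}$ by a power of $2\Lambda$. We recover the lost derivative by applying the elliptic estimate to $\db g=\lambda\alpha g+F'(f)*g+u$. This gives
$$|(1+\lambda)g|_{R,s}\le(2\Lambda)^{C},$$
with $C$ independent of $f$, $\Lambda$ and $R$. Since $g$ vanishes on $[0,\Lambda]$, for $R'>R$ we get
$$|(1+\lambda)g|_{R',s}\le(2\Lambda)^Ce^{-(R'-R)\Lambda}.$$

Start from $\mathbf 1_{[0,1]}f[f^\flat]$, with $R_0$ so large that \eqref{eq:small} holds with $\epsilon/2$. At step $j\ge0$, take $\Lambda=2^j$ and
$$R_{j+1}=R_j+C'(j+1)2^{-j}.$$
For $C'$ large, the $j$-th correction has norm at most $2^{-j-2}\epsilon$ for $R_{j+1}$. So \eqref{eq:small} persists. The sequence $R_j$ is bounded, and the sum of all corrections gives the required solution.
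\end{proof}

\subsection{Asymptotic expansion}
Let $f$ be given by Proposition \ref{P:growth}, and let $\tilde f$ be its Laplace transform. For $R$ large, $\tilde f$ is a small $C^1$ section of $E$ over $\{\Re\xi>R\}$. It is holomorphic in $\xi$ and solves \eqref{eq:main}. So $\Psi(p)=\kappa_p^{-1}(\tilde f(p))$ is a holomorphic map into $U$.

By \eqref{eq:flat}, $f-\check f_L$ belongs to $\B_{L-1}$. It is also integrable against a decreasing exponential. Hence, for every $L\ge N$,
$$\tilde f-f_L=O\big((\Re\xi)^{1-L}\big)\qquad\text{as }\Re\xi\to+\infty.$$
On subsectors of $I_0$ we have $\Re\xi\asymp|y|^{-k}$. By the definition of $f_L$ and Lemma \ref{L:charts}(2), the map $\Psi\circ\Pi$ is therefore asymptotic to $\hat\Psi$ on a sectorial domain of opening $I_0$. Together with \eqref{eq:unique}, this proves Lemma \ref{LEM:sect}. \qed

\end{document}
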